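\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qt}{\mathbb{Q}(t)}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\Zp}{Z^\bullet}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\expd}{\exp_\sqcup}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tB}{{}^t\!B}

\title{Splitting formulas for the Kricker invariant\\ from a single surgery link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moussard established splitting formulas for the Kricker invariant of null-homologous knots in rational homology 3--spheres under null Lagrangian-preserving surgeries, by extending the LMO functor to cobordisms with paths. We derive these formulas, in the same generality, directly from the definition of the invariant. We choose a surgery link for which each Lagrangian-preserving surgery takes place in a small box, and a symmetry argument identifies the leading term of a box with a triple cup product.
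\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

This paper gives a short proof of the formulas which describe the leading variation of the Kricker invariant under several simultaneous replacements of rational homology handlebodies.

The invariant, a rational form of the Kontsevich integral, comes from work of Kricker \cite{Kri} and of Garoufalidis and Kricker \cite{GK}. For knots in integral homology spheres, its variation under null clasper surgeries is computed in \cite{GK}. Formulas for arbitrary Lagrangian-preserving surgeries were first obtained by Lescop, for the invariants of rational homology spheres and of their knots defined by configuration spaces \cite{Les1,Les2}. Massuyeau \cite{Mas2} proved them for the LMO invariant, and Moussard \cite{Mou2} for the Kricker invariant. They lead to a universality theorem for knots with trivial Alexander polynomial \cite{Mou1}. For general knots, Audoux and Moussard \cite{AM} later constructed a universal refinement of the invariant, relying on the generators of the graded space found in \cite{Mou1}.

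The proof in \cite{Mou2} has three layers. The first is the LMO functor of Cheptea, Habiro and Massuyeau \cite{CHM}. The second is the computation of the first non-trivial term of this functor through Milnor invariants in rational homology spheres \cite{Mas2}. The third is the extension of the functor to cobordisms with paths.

The proof below uses none of the three. Besides the definition of the invariant and basic properties of the Kontsevich integral, it calls on two classical theorems: the existence of surgery presentations, and the classification of tangles up to delta moves. It concerns knots only, and we do not recover the functor of \cite{Mou2}, which has its own interest.

\paragraph{Notations and conventions.}
Manifolds are oriented, and homology has rational coefficients unless otherwise stated. A {\em $\Q$--sphere}, or a {\em $\Q$--handlebody} of genus $g$, is a compact 3--manifold with the rational homology of $S^3$, or of the handlebody of genus $g$. A {\em $\Q$SK--pair} $(S,\kappa)$ consists of a $\Q$--sphere $S$ and an oriented knot $\kappa$ which is zero in $H_1(S;\Z)$. A link used as a set of indices stands for its set of components.

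\subsection{Statement of the main result}

We keep the setting of \cite{Mou2}.

\paragraph{Null LP--surgeries.}
For a $\Q$--handlebody $C$, the map $H_1(\partial C)\to H_1(C)$ is onto, and its kernel $\cL_C$ is a Lagrangian subspace. An {\em LP--pair} $\left(\frac{C'}{C}\right)$ is given by two $\Q$--handlebodies whose oriented boundaries are identified so that $\cL_C=\cL_{C'}$. A {\em null LP--surgery} on $(S,\kappa)$ is a family $\bC=(\bC_1,\dots,\bC_n)$ of LP--pairs $\bC_i=\left(\frac{C_i'}{C_i}\right)$, where the $C_i$ are disjoint submanifolds of $S\setminus\kappa$ and the maps $H_1(C_i)\to H_1(S\setminus\kappa)$ vanish. For $I\subset\{1,\dots,n\}$, replacing $C_i$ with $C_i'$ for all $i\in I$ produces a $\Q$SK--pair $(S,\kappa)(\bC_I)$.

\paragraph{The tensor $\mu(\bC)$.}
The triple cup product of a closed 3--manifold $M$ is an alternating form on $H^1(M)$, hence an element $\mu(M)\in\Lambda^3H_1(M)$. For the 3--torus, it is the exterior product of a suitably ordered integral basis. The {\em total manifold} of $\bC_i$ is $\cC_i=(-C_i)\cup C_i'$. It satisfies $H_1(\cC_i)=H_1(C_i)$, and we set $\mu(\bC_i)=\mu(\cC_i)$.

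We draw $u\wedge v\wedge w$ as a {\em tripod}: one trivalent vertex, with three legs colored $u,v,w$ in this cyclic order. Then $\mu(\bC)$ denotes the disjoint union $\mu(\bC_1)\sqcup\dots\sqcup\mu(\bC_n)$.

\paragraph{The form $\ell_{(S,\kappa)}(\bC)$.}
Let $\tau$ be the deck transformation of the infinite cyclic covering of $S\setminus\kappa$ defined by the meridian of $\kappa$. Let $\zeta$ and $\xi$ be knots in this covering with disjoint projections. Choose a non-zero $p\in\Q[t^{\pm1}]$ and a rational chain $\Sigma$ with $\partial\Sigma=p(\tau)\zeta$. The {\em equivariant linking number} is
$$\lk_e(\zeta,\xi)=\frac1{p(t)}\sum_{k\in\Z}\langle\Sigma,\tau^k\xi\rangle\,t^k\ \in\Qt.$$
Choose a lift of each $C_i$ to the covering. The hermitian form $\ell=\ell_{(S,\kappa)}(\bC)$ on $\bigoplus_iH_1(\cC_i)$ is obtained by representing classes by disjoint curves on the surfaces $\partial C_i$ and applying $\lk_e$ to their lifts.

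\paragraph{Diagrams.}
The Kricker invariant $\tZ$ is a series of trivalent graphs with cyclically oriented vertices, whose edges are oriented and labelled by $\Qt$. The relations are AS, IHX (around an edge labelled 1) and the following three:
\begin{itemize}
\item LE: a diagram is $\Q$--linear in each label;
\item OR: reversing an edge changes its label $f(t)$ into $f(t^{-1})$;
\item Hol: one may multiply by $t$ the three half-edges leaving a vertex.
\end{itemize}
The {\em i--degree} counts trivalent vertices. We write $x\equiv_ny$ when $x-y$ is a series of diagrams of i--degree greater than $n$.

To {\em glue with $\ell$} a leg colored $u$ to a leg colored $v$ is to join them by an edge, oriented from the first to the second and labelled $\ell(u,v)$. By OR, the order of the two legs is immaterial. Let $\langle D\rangle_\ell$ be the sum, over all partitions of the legs of $D$ into pairs, of the diagram obtained by gluing each pair with $\ell$. Counting both orders of each pair, this is the sum of all ways of gluing all legs of $D$ with $\ell/2$, which is the wording of \cite{Mas2,Mou2}.

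\begin{theorem}[Moussard {\cite[Theorem 1.1]{Mou2}}] \label{thmain}
For every $\Q$SK--pair $(S,\kappa)$ and every null LP--surgery $\bC=(\bC_1,\dots,\bC_n)$ on it,
$$\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\tZ\big((S,\kappa)(\bC_I)\big)\ \equiv_n\ \big\langle\mu(\bC)\big\rangle_{\ell_{(S,\kappa)}(\bC)}.$$
\end{theorem}

The choices made in defining $\ell$ do not affect the right-hand side. Changing the lift of $C_i$ amounts to Hol at the $i$--th vertex. Replacing a curve by one which is homologous to it in $C_i$ only adds rational constants to values of $\ell$ on $H_1(\cC_i)\times H_1(\cC_i)$. These values label looped edges, and AS and OR imply:
\begin{equation} \label{eqloop}
\text{a diagram with a looped edge of constant label is zero.}
\end{equation}

\paragraph{Example.}
Take $n=2$, $\mu(\bC_1)=a_1\wedge a_2\wedge a_3$ and $\mu(\bC_2)=b_1\wedge b_2\wedge b_3$. The right-hand side has six theta graphs, one with labels $\ell(a_k,b_{\pi(k)})$ for each permutation $\pi$, and nine dumbbell graphs. Each has coefficient 1, for the vertex orientations inherited from the tripods.

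\subsection{Strategy}

The exterior of $g$ trivial arcs in a cube is a handlebody of genus $g$. We construct a surgery link $L$ which crosses $n$ small boxes along trivial arcs, in such a way that each $C_i$, and each $C_i'$, is obtained by a further surgery inside the $i$--th box. We integrate these further components first. What remains is one Gaussian integral along $L$, whose quadratic part does not depend on $I$, and whose integrand is linear in the contribution of each box. The alternating sum therefore puts in the $i$--th box the difference of two contributions. This difference starts with $\pm\mu(\bC_i)$, and integration along $L$ glues legs with $\ell$.

To recognize $\mu(\bC_i)$, we compare the tripod term of the Kontsevich integral of a tangle with the triple cup product of the manifold obtained by surgery on its closure. Their difference is unchanged by delta moves, so it depends only on the linking matrix. Reversing all components preserves this matrix and changes the sign of the difference, which must then vanish.

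Several ideas are borrowed. Combining locality of the Kontsevich integral with the interpretation of the inverse of the quadratic part as a linking matrix follows the universality proofs of \cite{BGRT,GK}. Homology handlebodies are viewed as exteriors of tangles in homology balls in \cite{Hbg,CHM}. For algebraically split links, the relation between tripods and cup products follows from \cite{HM,Tur}, and it is extended to $\Q$--spheres in \cite[Appendix~B]{Mas2}. Our contribution is the use of the link $L$ for arbitrary null LP--surgeries, and the reversal argument, which accepts any linking matrix.

\paragraph{Plan of the paper.}
Section~\ref{secinv} recalls the invariant and proves two lemmas on its quadratic part. Section~\ref{seccup} relates tripods to cup products. The surgery links are constructed in Section~\ref{secpres}, and Theorem~\ref{thmain} is proved in Section~\ref{secsplit}.

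\section{The Kricker invariant} \label{secinv}

\subsection{Diagrams with legs}

We now allow legs which are either colored by a finite set or attached to a union of oriented intervals, the {\em skeleton}. We add the relation STU, and we complete with respect to the number of vertices. Points of attachment do not count in the i--degree. An unlabelled edge carries the label 1, labels multiply when edges are joined, and linear combinations of colors are expanded. The empty diagram is written 1. A {\em strut} is a component reduced to an edge with two colored ends.

The PBW isomorphism $\chi$ attaches the legs of each color to an interval, averaging over all orders \cite{BN,GK}. We write $\chi_F$ when it is applied only to the colors in $F$. By STU, two orders of attachment differ by diagrams with as many vertices and larger i--degree. Hence, by descending induction, a diagram $D$ of i--degree $n$ on a skeleton satisfies
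\begin{equation} \label{eqerase}
\chi^{-1}(D)\equiv_n\big(D\text{ with its skeleton erased}\big),
\end{equation}
where each leg is colored by the interval that carried it.

\subsection{Formal Gaussian integration}

A hermitian matrix $\Omega$ over $\Qt$, indexed by a set $F$ of colors, is identified with the sum over $j,k\in F$ of the strut from $j$ to $k$ labelled $\Omega_{jk}$. Suppose that $\Omega$ is invertible and that $G=\expd(\frac12\Omega)\sqcup P$, where no strut of $P$ has both ends in $F$. Following \cite{BGRT,GK}, set
$$\int_FG=\langle P\rangle_{-\Omega^{-1}},$$
where only the legs colored by $F$ are glued. For fixed $\Omega$, this operation is linear and preserves the i--degree. We need a special case of the Fubini theorem for these integrals.

\begin{lemma} \label{lemfubini}
Let $\Omega=\begin{pmatrix}W&B\\ \tB&A\end{pmatrix}$ be a hermitian matrix indexed by $E\sqcup F$, where $A$ and $B$ have rational entries, $A$ is invertible and $BA^{-1}\,\tB=0$. Let $G=\expd(\frac12\Omega)\sqcup P$, where $P$ has no strut.
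\begin{enumerate}
\item[(i)] We have $\int_FG=\expd(\frac12W)\sqcup P'$. Here $P'$ is the sum of all ways of gluing some pairs of $F$--colored legs of $P$ with $-A^{-1}$ and replacing the color $k$ of every other $F$--colored leg by $-\sum_{j\in E}(A^{-1}\,\tB)_{kj}\cdot j$. In particular, $P'$ has no strut.
\item[(ii)] If $W$ is invertible, then so is $\Omega$, the $E\times E$ block of $\Omega^{-1}$ is $W^{-1}$, and $\int_{E\sqcup F}G=\int_E\int_FG$.
\end{enumerate}
\end{lemma}

\begin{proof}
After removing $\expd(\frac12A)$, an $F$--colored leg belongs either to $P$ or to a strut labelled by an entry of $B$. Gluing such struts to each other produces the factor $\expd(-\frac12BA^{-1}\,\tB)=1$. Gluing them to legs of $P$ performs the stated change of colors. The remaining pairs consist of two legs of $P$. This proves (i).

For (ii), multiplication by $\Omega$ shows that
$$\Omega^{-1}=\begin{pmatrix}0&0\\0&A^{-1}\end{pmatrix}+R\,W^{-1}\,{}^t\!R,\qquad\text{where }R=\begin{pmatrix}\mathrm{Id}\\-A^{-1}\,\tB\end{pmatrix}.$$
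In $\int_E\int_FG$, a given pair of legs of $P$ is glued either during the first integration, or during the second one after the change of colors $R$. The two labels add up to the corresponding entry of $-\Omega^{-1}$.
\end{proof}

\subsection{Definition of the invariant}

Let $Z$ be the Kontsevich integral of framed oriented $q$--tangles \cite{LM}, normalized as in \cite{CHM,Mou2}. It respects composition and tensor product, and its values are group-like. A crossing of sign $s$ is sent to the exponential of $\frac s2$ times a chord, a change of brackets to a cabled associator, a cup to 1, and a cap to the value $\nu$ of the unknot. Neither $\nu$ nor the associator has a term with a single chord, and $\nu\equiv_11$. Reversing a component multiplies each diagram by $-1$ for each leg on that component.

Let $\cO\subset S^3$ be the unknot and let $d$ be a disk bounded by $\cO$. A {\em surgery presentation} of $(S,\kappa)$ is a framed oriented link $L\subset S^3\setminus\cO$ whose components have linking number zero with $\cO$, and such that surgery on $L$ turns $(S^3,\cO)$ into $(S,\kappa)$. Every $\Q$SK--pair has one.

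Draw $L$ in a plane where $\cO$ appears as a point and $d$ as a horizontal half-line. Slice the picture into $q$--tangles, with one cut at the level of $d$, bracketed as $(v)(w)$ where $w$ consists of the strands meeting $d$. Choose a base point on each component. The {\em height} of a point of $L$ is the intersection number with $d$ of the arc leading to it from the base point. Compose the values of $Z$ on the slices, add a copy of $\nu$ to each component, and open the components at their base points. Finally, orient each leg away from the skeleton and multiply its label by $t^h$, where $h$ is its height. Call the result $\Zp(L)$.

Lift $L$ to the infinite cyclic covering of $S^3\setminus\cO$, with all base points in one copy of $S^3\setminus d$, and set $W_L=\big(\lk_e(\tilde L_j,\tilde L_k)\big)_{j,k}$. Since $W_L(1)$ is the linking matrix of $L$ and $S$ is a $\Q$--sphere, $W_L$ is invertible. The series $\chi^{-1}\Zp(L)$ is group-like, hence it is the exponential of its connected part. Its struts come from the crossings: a crossing of sign $s$ between strands of heights $h$ and $h'$ gives a strut labelled $\frac s2t^{h-h'}$. The same crossings compute linking numbers in the covering, so that
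\begin{equation} \label{eqgauss}
\chi^{-1}\Zp(L)=\expd\big(\tfrac12W_L\big)\sqcup P,\qquad\text{where $P\equiv_01$ has no strut.}
\end{equation}
The {\em Kricker invariant} is
\begin{equation} \label{eqdef}
\tZ(S,\kappa)=U(L)\sqcup\int_L\chi^{-1}\Zp(L),\qquad U(L)=U_+^{-\sigma_+}\sqcup U_-^{-\sigma_-}.
\end{equation}
Here $(\sigma_+,\sigma_-)$ is the signature of the linking matrix, and $U_\pm$ is the value of the integral for a small unknot with framing $\pm1$. A trivalent graph has an even number of vertices, so $U(L)\equiv_11$.

The statement of Theorem~\ref{thmain} presupposes that \eqref{eqdef} depends only on $(S,\kappa)$; see \cite{GK} for integral homology spheres and \cite{Mou2} for $\Q$--spheres. We do not reprove this. We shall evaluate \eqref{eqdef} on $2^n$ particular presentations, and no Kirby move enters the computation.

The next lemma is well known, compare \cite{GK}.

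\begin{lemma} \label{lemmer}
Let $L$ be a surgery presentation of $(S,\kappa)$, and let $m_j$ be a positive meridian of $\tilde L_j$. In the infinite cyclic covering of $S\setminus\kappa$, we have $\lk_e(m_j,m_k)=-(W_L^{-1})_{jk}$, two parallel meridians being used if $j=k$.
\end{lemma}

\begin{proof}
Fix $k$, let $m'$ be a parallel copy of $m_k$, and let $x$ be a meridian of $m'$. The covering of $S^3\setminus\cO$ is $\mathbb{R}^3$. The complement in it of all translates of $\tilde L\cup m'$ has first homology freely generated over $\Q[t^{\pm1}]$ by $x$ and the $m_j$. Surgery kills the framing curves, whose classes are $\sum_j(W_L)_{ij}m_j+\delta_{ik}x$. Over $\Qt$, the quotient is a line spanned by $x$, in which $m_j=-(W_L^{-1})_{jk}\,x$. On the other hand, puncturing the chain $\Sigma$ in the definition of $\lk_e$ gives $m_j=\lk_e(m_j,m')\,x$.
\end{proof}

\section{Triple cup products} \label{seccup}

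\subsection{Gluing formulas}

The following argument is used for clasper surgeries in \cite[Section~3.2]{Mas1}.

\begin{lemma} \label{lemadd}
Let $\left(\frac{C'}{C}\right)$ be an LP--pair with total manifold $\cC$. Let $M$ be a closed 3--manifold containing $C$, and let $M'$ be obtained by replacing $C$ with $C'$. Then $H_1(M)$ and $H_1(M')$ are canonically identified, and $\mu(M')-\mu(M)$ is the image of $\mu(\cC)$ under $H_1(\cC)=H_1(C)\to H_1(M)$.
\end{lemma}

\begin{proof}
Let $X$ be the closure of $M\setminus C$, and glue $X$, $C$ and $C'$ along their common boundary to form a space $Y$. The first homology of each of $M$, $M'$ and $Y$ is the quotient of $H_1(X)$ by the image of $\cL_C$. In $H_3(Y)$, we have $[M']-[M]=[\cC]$. Evaluate on this equality the cup product of three classes of $H^1(Y)$.
\end{proof}

Total manifolds will be recognized as follows. Let $T_0$ and $T_1$ be framed tangles in a ball, made of arcs joining the same pairs of points. The framings identify the boundaries of their exteriors $E_0$ and $E_1$, and
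\begin{equation} \label{eqdouble}
(-E_0)\cup E_1\text{ is obtained by surgery on the link }(-T_0)\cup T_1\subset S^3,
\end{equation}
where $S^3$ is the double of the ball. Indeed, gluing the two punctured spheres gives the exterior of this link. Each boundary torus is then made of two annuli, and identifying them amounts to a Dehn filling along the framing curve.

\subsection{The tripod term of a bottom tangle}

In this subsection, edges carry no labels. A {\em bottom tangle} $T$ consists of $r$ framed oriented arcs in the cube, whose ends form $r$ consecutive pairs on the bottom face. Its bottom word is $(+-)\cdots(+-)$, with any fixed bracketing of the pairs. Close each arc with a cup. Let $N$ be the linking matrix of the resulting link, and let $M_T$ be the manifold obtained by surgery on it. The meridians identify $H_1(M_T)$ with $\coker N=\Q^r/N\Q^r$. Let $y(T)\in\Lambda^3\Q^r$ be the part of $\chi^{-1}Z(T)$ made of single tripods.

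A {\em delta move} exchanges three parallel strands, oriented in any way, with the pure braid $b=[\sigma_1^2,\sigma_2^2]=(\sigma_1\sigma_2^{-1})^3$, whose closure is the Borromean link. We use the theorem of Matveev \cite{Mat} and Murakami--Nakanishi \cite{MN} in the following form \cite[Proposition~9.11]{Hab}; see also \cite[Theorem~C]{NS}.

\begin{theorem}[Matveev, Murakami--Nakanishi] \label{thdelta}
Two bottom tangles with $r$ components are related by delta moves and isotopies if and only if their linking matrices are equal.
\end{theorem}

\begin{proposition} \label{proptripod}
There is a sign $\varepsilon$ such that, for every bottom tangle $T$, the image $\bar y(T)$ of $y(T)$ in $\Lambda^3\coker N$ is $\varepsilon\,\mu(M_T)$.
\end{proposition}

\begin{proof}
Let $T'$ be obtained from $T$ by inserting $b$. Let $u,v,w\in\Q^r$ be the classes of the meridians of the three strands, oriented as if these strands pointed downwards. Each is a basis vector up to sign.

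Write $c_{jk}$ for the chord between the strands $j$ and $k$ of a braid. The series $Z(\sigma_1^2)$ and $Z(\sigma_2^2)$ start with $1+c_{12}$ and $1+c_{23}$. Hence $Z(b)=1+[c_{12},c_{23}]$ up to diagrams with more than four vertices. By STU, this commutator is a tripod, so
$$y(T')-y(T)=\varepsilon_1\,u\wedge v\wedge w.$$
Since the linking numbers of $b$ vanish, the exteriors of the trivial braid and of $b$ form an LP--pair. By \eqref{eqdouble}, its total manifold is the 0--surgery on the Borromean link. This is the 3--torus, and the meridians form an integral basis of its first homology. Lemma~\ref{lemadd} gives
$$\mu(M_{T'})-\mu(M_T)=\varepsilon_2\,u\wedge v\wedge w\quad\text{in }\Lambda^3\coker N.$$
The signs $\varepsilon_1$ and $\varepsilon_2$ depend only on $b$ and on our conventions. Set $\varepsilon=\varepsilon_1\varepsilon_2$. Then $\Delta(T)=\bar y(T)-\varepsilon\mu(M_T)$ is invariant under delta moves. By Theorem~\ref{thdelta}, it depends only on $N$.

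Now reverse all components of $T$. To restore the bottom word, exchange the two ends of each arc by one crossing, and compensate for the change of framing by a curl. We obtain a bottom tangle $T^*$ with linking matrix $N$. The oriented manifold $M_{T^*}$ is $M_T$, but all meridians are reversed. Thus $\mu(M_{T^*})=-\mu(M_T)$ in $\Lambda^3\coker N$.

The reversal also multiplies $y$ by $(-1)^3$. The added crossings and curls leave $y$ unchanged, because they only insert chords with both ends on the same arc. Indeed, a diagram with four vertices which contains such a chord either meets at most two arcs, and then contributes zero to $\Lambda^3\Q^r$, or consists of two chords with no arc in common, and then is the image by $\chi$ of two struts. Hence $\Delta(T)=\Delta(T^*)=-\Delta(T)$, and $\Delta(T)=0$.
\end{proof}

\section{Surgery presentations} \label{secpres}

\subsection{A $\Q$--handlebody in a box} \label{subsecbox}

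Let $\eta_g$ be the bottom tangle made of $g$ caps side by side, and let $V_g$ be its exterior in the cube. It is a handlebody of genus $g$. On $\partial V_g$, let $\beta_j$ be the positive meridian of the $j$--th cap, and let $\alpha_j$ be the boundary of the disk lying under this cap.

A {\em marking} of a $\Q$--handlebody $C$ is an identification $\partial V_g\cong\partial C$ for which $\left(\frac{C}{V_g}\right)$ is an LP--pair, that is, for which the $\alpha_j$ span $\cL_C$. The $\beta_j$ then form a basis of $H_1(C)$. Markings exist, because the mapping class group surjects onto $\mathrm{Sp}(2g,\Z)$, which acts transitively on rational Lagrangian subspaces.

Two compact connected 3--manifolds with identified oriented boundaries differ by surgery on a framed link in the interior. This is the relative form of the Lickorish--Wallace theorem, see \cite{Rob}. So a marked $C$ is obtained by surgery on a framed oriented link $K\subset V_g$. Pulling an arc of each component of $K$ down to the bottom face, we present $\eta_g\cup K$ as a bottom tangle $T$ whose last arcs are closed by cups. We put the base points of $K$ on these cups. The linking matrix of $T$ has the form
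$$N=\begin{pmatrix}0&B\\ \tB&A\end{pmatrix}.$$
Applying \eqref{eqdouble} to two copies of $\eta_g$, and then performing the surgery on $K$, we get $M_T=(-V_g)\cup C$.

\begin{lemma} \label{lemmatrix}
The matrix $A$ is invertible, and $BA^{-1}\,\tB=0$. The meridian of the $k$--th component of $K$ equals $-\sum_j(A^{-1}\,\tB)_{kj}\,\beta_j$ in $H_1(C)$.
\end{lemma}

\begin{proof}
Let $m$, $\alpha$ and $\beta$ be the columns formed by the meridians of $K$, the $\alpha_j$ and the $\beta_j$. The space $H_1(C)$ is generated by $\beta$ and $m$, with the relations $\tB\beta+Am=0$. Since $\beta$ alone generates it, $A$ is invertible, and $m=-A^{-1}\,\tB\beta$. Then $0=\alpha=Bm=-BA^{-1}\,\tB\beta$ in $H_1(C)$, and the $\beta_j$ are independent.
\end{proof}

Let $\check Z(T)$ be $Z(T)$ with a copy of $\nu$ added to each arc coming from $K$. Define a series of diagrams on the skeleton $\eta_g$ by
$$z(K)=U(K)\sqcup\int_K\chi_K^{-1}\check Z(T).$$
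We shall not need to know how it depends on the choice of $K$. Identify the color of the $j$--th cap with $\beta_j$.

\begin{lemma} \label{lembox}
We have $z(K)\equiv_11+\varepsilon\,\chi\big(\mu((-V_g)\cup C)\big)$.
\end{lemma}

\begin{proof}
As in \eqref{eqgauss}, $\chi^{-1}\check Z(T)=\expd(\frac12N)\sqcup P$, where $P$ has no strut. By \eqref{eqloop} and since $\nu\equiv_11$, we have $P\equiv_11+y(T)$. Lemma~\ref{lemfubini}(i), with $W=0$, gives $\chi^{-1}z(K)=U(K)\sqcup P'\equiv_1P'$. Gluing two legs of a tripod with $-A^{-1}$ gives zero by \eqref{eqloop}. By Lemma~\ref{lemmatrix}, the change of colors is the projection onto $H_1(C)=H_1(M_T)$. Thus $P'\equiv_11+\bar y(T)$, and Proposition~\ref{proptripod} concludes.
\end{proof}

\subsection{A link through the boxes}

Let $\bC$ be a null LP--surgery on $(S,\kappa)$, and let $g_i$ be the genus of $C_i$. A marking of $C_i$ is also one of $C_i'$. Given markings, let $(S_0,\kappa)$ be obtained from $(S,\kappa)$ by replacing each $C_i$ with a copy of $V_{g_i}$.

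\begin{lemma} \label{lemlink}
The pair $(S_0,\kappa)$ is a $\Q$SK--pair. For suitable markings, it has a surgery presentation $L$ with disjoint parametrized cubes $Q_1,\dots,Q_n\subset S^3\setminus\cO$ such that:
\begin{itemize}
\item $L\cap Q_i=\eta_{g_i}$, and all these caps lie on distinct components of $L$;
\item after surgery on $L$, the exterior of $\eta_{g_i}$ in $Q_i$ becomes the copy of $V_{g_i}$ which replaced $C_i$, with its parametrization.
\end{itemize}
\end{lemma}

\begin{proof}
By nullity, a map from the exterior of $\kappa$ to the circle which represents the linking number with $\kappa$ can be made constant on $\bigcup_iC_i$. Hence $\kappa$ has a Seifert surface $\Sigma$ disjoint from the $C_i$. It persists in $S_0$, and $S_0$ is a $\Q$--sphere by Lemma~\ref{lemadd}.

The curves $\beta_j$ of all the handlebodies $V_{g_i}$ form a link in $S_0$, framed by the surfaces $\partial V_{g_i}$. The Dehn twist along a curve $\alpha_j$ extends to a twist along a disk of the handlebody. So composing a marking with this twist preserves $(S_0,\kappa)$, and its only effect on our link is to change the framing of $\beta_j$ by $\pm1$. Making all framings large, we may assume that the linking matrix of this link is invertible.

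Thicken an annular neighborhood of each $\beta_j$ in $\partial V_{g_i}$ into a thin solid torus lying outside $V_{g_i}$, and perform the surgery on our link by regluing these solid tori. The result is a $\Q$SK--pair $(S_1,\kappa)$ which still contains $\Sigma$ and the $V_{g_i}$. The cores of the new solid tori form a framed link $L'$, disjoint from $\Sigma$, on which surgery gives back $(S_0,\kappa)$.

Each $\beta_j$ is now a meridian of its new solid torus, so a slice of this solid torus is a 2--handle attached to $V_{g_i}$ along $\beta_j$. These 2--handles fill the tunnels of $V_{g_i}$ and rebuild a cube $Q_i$. With the appropriate orientation of $L'$, we have $L'\cap Q_i=\eta_{g_i}$, and each component of $L'$ contains exactly one cap.

Finally, take any surgery presentation $L''$ of $(S_1,\kappa)$. The cubes and the new solid tori form a regular neighborhood of a graph in $S_1\setminus\kappa$. By general position, we may assume that they miss the surgery tori of $L''$, and view them in $S^3\setminus(\cO\cup L'')$. Since $\cO$ has a Seifert surface disjoint from $L''$, the components of $L'$ link $\cO$ as they link $\kappa$, that is, zero times. Set $L=L'\cup L''$.
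\end{proof}

\section{Splitting formulas} \label{secsplit}

Fix markings, a link $L$ and cubes $Q_i$ as in Lemma~\ref{lemlink}. In $V_{g_i}\subset Q_i$, choose links $K_i$ and $K_i'$ which present $C_i$ and $C_i'$ as in Subsection~\ref{subsecbox}. For $I\subset\{1,\dots,n\}$, let $K_i^I$ be $K_i'$ if $i\in I$ and $K_i$ otherwise, and set $K^I=\bigcup_iK_i^I$. Then $L\cup K^I$ is a surgery presentation of $(S,\kappa)(\bC_I)$.

Shrinking the cubes, we draw $L$ so that each $Q_i$ is a small upright box, away from the level of $d$ and overlapped by no other strand. We slice the picture so that its content $\eta_{g_i}$ is a tensor factor of a slice. On a component which visits a box, we put the base point where it enters the box. No component contains two of the caps, so {\em all heights in the boxes are zero}.

Set $W=W_L$. Given series $x_i$ of unlabelled diagrams on $\eta_{g_i}$, substitute $x_i$ for the factor $Z(\eta_{g_i})$ in the construction of $\Zp(L)$, for each $i$, and apply $\chi^{-1}$. This defines a multilinear map $\Psi(x_1,\dots,x_n)$.

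\begin{lemma} \label{lemlocal}
For every $I$, the series $\Psi\big(z(K_1^I),\dots,z(K_n^I)\big)$ is the product of $\expd(\frac12W)$ and a series without struts, and
$$\tZ\big((S,\kappa)(\bC_I)\big)=U(L)\sqcup\int_L\Psi\big(z(K_1^I),\dots,z(K_n^I)\big).$$
Moreover, on the curves $\beta_j$ of the surfaces $\partial C_i$, viewed as meridians of $L$ and lifted at height zero, the form $\ell_{(S,\kappa)}(\bC)$ is given by the entries of $-W^{-1}$.
\end{lemma}

\begin{proof}
All crossings involving $K^I$ occur in the boxes, at height zero. Hence
$$W_{L\cup K^I}=\begin{pmatrix}W&B\\ \tB&A\end{pmatrix},$$
where $A$ and $B$ are the block sums of the matrices attached to the $K_i^I$ in Subsection~\ref{subsecbox}, with zero rows added to $B$. By Lemma~\ref{lemmatrix}, the hypotheses of Lemma~\ref{lemfubini} hold. In particular, the linking matrix of $L\cup K^I$ is congruent over $\Q$ to $W(1)\oplus A$, so that $U(L\cup K^I)=U(L)\sqcup U(K^I)$.

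The series $\Zp(L\cup K^I)$ is obtained from $\Zp(L)$ by substituting for each $Z(\eta_{g_i})$ the series $\check Z(T)$ attached to $K_i^I$. To integrate along $K^I$, we apply $\chi_{K^I}^{-1}$, remove $\expd(\frac12A)$, and glue with $-A^{-1}$. These operations do not involve the legs on $L$, so they commute with $\chi_L^{-1}$. Since $A$ is block diagonal, they take place in each box separately. Thus
$$U(K^I)\sqcup\int_{K^I}\chi^{-1}\Zp(L\cup K^I)=\Psi\big(z(K_1^I),\dots,z(K_n^I)\big).$$
The first two assertions now follow from \eqref{eqgauss}, \eqref{eqdef} and Lemma~\ref{lemfubini}.

For the last one, apply Lemma~\ref{lemmer} to the presentation $L\cup K^\varnothing$ of $(S,\kappa)$. By Lemma~\ref{lemfubini}(ii), the $L\times L$ block of the inverse of $W_{L\cup K^\varnothing}$ is $W^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Set $x_i=z(K_i)-z(K_i')$. The $2^n$ integrands of Lemma~\ref{lemlocal} have the same quadratic part $W$, and $\Psi$ is multilinear. Therefore
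\begin{equation} \label{eqexact}
\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\tZ\big((S,\kappa)(\bC_I)\big)=U(L)\sqcup\int_L\Psi(x_1,\dots,x_n).
\end{equation}
Lemma~\ref{lemadd} gives $\mu((-V_{g_i})\cup C_i')-\mu((-V_{g_i})\cup C_i)=\mu(\bC_i)$. By Lemma~\ref{lembox},
$$x_i\equiv_1-\varepsilon\,\chi\big(\mu(\bC_i)\big).$$
Each box thus supplies at least one trivalent vertex. By \eqref{eqerase}, we compute $\Psi(x_1,\dots,x_n)$ up to i--degree $n$ by keeping one tripod in each box and only chords outside the boxes, and then erasing the skeleton. The tripods receive no power of $t$, since they lie at height zero. As $Z(\eta_{g_i})\equiv_01$, the chords give the i--degree zero part of $\chi^{-1}\Zp(L)$, which is $\expd(\frac12W)$. Hence
$$\Psi(x_1,\dots,x_n)\equiv_n(-\varepsilon)^n\expd\big(\tfrac12W\big)\sqcup\mu(\bC).$$
Integration preserves the i--degree and $U(L)\equiv_01$. Up to i--degree $n$, the sum \eqref{eqexact} is therefore
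$$(-\varepsilon)^n\big\langle\mu(\bC)\big\rangle_{-W^{-1}}=(-\varepsilon)^n\big\langle\mu(\bC)\big\rangle_{\ell_{(S,\kappa)}(\bC)},$$
by the last assertion of Lemma~\ref{lemlocal}. If $n$ is even, the sign is $+1$. If $n$ is odd, the $3n$ legs cannot be paired and the bracket is zero.
\end{proof}

\begin{remark}
Formula \eqref{eqexact} holds in all degrees. It shows for instance that, if $k$ of the tensors $\mu(\bC_i)$ vanish, then the alternating sum has no term of i--degree less than $n+k$.
\end{remark}

\end{document}
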